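\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}

\title{Edge isoperimetry of lattices by reflections and a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Cameron Strachan and Konrad Swanepoel [Edge isoperimetry of lattices, arXiv:2503.09591].
Their main theorem concerns the triangular lattice with edges of lengths $1$ and $\sqrt3$.
It determines the largest number of edges spanned by $n$ vertices, and states that the initial segments of a single ordering attain this number for every $n$.
The original proof combines two inductions, a rearrangement procedure and three computer programs.

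Our proof uses no computer and no induction on $n$.
Reflections reduce the problem to $12$-gons, and the isoperimetric deficit of a $12$-gon is an explicit weighted sum of squares of integers.
This one identity gives both the exact bound and the ordering.
We also shorten the proof of their other theorem, which exhibits Cayley graphs on $\Z^d$, $d\geq2$, with no such ordering.
\end{abstract}

\section{Introduction}

\begin{definition}
For a finite set $S$ of vertices of a graph $G$, the \emph{edge boundary} $\partial(S)$ is the number of edges with exactly one end in $S$.
We call $S$ \emph{optimal} if no set of the same size has a smaller edge boundary.
The graph has \emph{nested solutions} if its vertices can be listed as $v_1,v_2,\dots$ with every $\{v_1,\dots,v_n\}$ optimal.
\end{definition}

Finding optimal sets is the \emph{edge isoperimetric problem}, surveyed in Harper's book \cite{Harper2004}.
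In a regular graph, the optimal sets are those that span the most edges for their size.
Nested solutions were found by Bollob\'as and Leader \cite{BL91} for the usual grid on $\Z^d$, and by Brass \cite{Brass96} for the planar grid with both diagonals.
They also exist for the unit-distance graph on the \emph{triangular lattice}
\[
\Lambda=\Z g_1+\Z g_2,\qquad g_1=(1,0),\quad g_2=(1/2,\sqrt3/2);
\]
see Harborth \cite{Harborth1974}, Harary and Harborth \cite{HH1976}, and Harper \cite{Harper2001}.
Each of these graphs is of the following kind.

\begin{definition}
Let $U=-U$ be a finite generating set of a lattice $L$, with $0\notin U$.
The \emph{Cayley graph} $L_U$ joins two points of $L$ when their difference lies in $U$.
\end{definition}

Barber and Erde \cite{BE2018} proved that zonotopes are asymptotically optimal in every such graph, and asked whether nested solutions always exist.
On $\Z$, Briggs and Wells \cite{BW2024} showed that they need not, although all long enough intervals are optimal.
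Strachan and Swanepoel \cite{SS} then proved one negative and one positive result in higher dimensions.

\begin{theorem}[Strachan and Swanepoel]\label{the:neg}
Let $d\geq2$ and $U=\{\pm e_1,\dots,\pm e_d,\pm2e_1\}$.
For no $m$ does $\Z^d_U$ have an infinite chain $S_m\subset S_{m+1}\subset\cdots$ of optimal sets with $|S_n|=n$.
\end{theorem}

\begin{theorem}[Strachan and Swanepoel]\label{the:e}
Let $U$ consist of the twelve vectors of $\Lambda$ of length $1$ or $\sqrt3$.
For $n\geq3$, the largest number of edges spanned by $n$ vertices of $\Lambda_U$ is
\[
e(n):=\begin{cases}
6n-4\sqrt{6n-6} & \text{if } n=24k^2-24k+7 \text{ for an integer } k\geq1,\\
\lfloor 6n-\sqrt{96n-63}\rfloor & \text{otherwise.}
\end{cases}
\]
Moreover, $\Lambda_U$ has nested solutions.
\end{theorem}

Most of \cite{SS} is devoted to Theorem~\ref{the:e}, and we know of no other proof of it.
There the upper bound is first proved for $12$-gons by an induction that uses a rearrangement procedure and two computer enumerations.
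A second induction, with its own case analysis, extends it to all sets.
The ordering is built from a sequence of $48$ steps found by a third program.

We prove both theorems in full.
The only result we quote is Pick's theorem \cite{Pick}: a lattice polygon whose area is $A$ fundamental cells, and which has $b$ lattice points on its boundary, contains $A+b/2+1$ lattice points in all.

\section{Non-existence of an ordering}

The idea of trapping the chain in a cylinder is that of \cite{SS}.
The version below avoids their use of the Bollob\'as--Leader theorem and the Loomis--Whitney inequality.

\begin{proof}[Proof of Theorem~\ref{the:neg}]
Suppose that there is such a chain.
Comparison with a cube gives $\partial(S_{k^d})\leq(2d+2)k^{d-1}$ for large $k$, so $\liminf\partial(S_n)/n=0$.
A set of $n$ points that spans no edge parallel to $e_1$ has edge boundary at least $4n$.
After increasing $m$, we may therefore assume that $S_m$, and hence every $S_n$, spans such an edge.

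Then some point outside $S_n$ has two neighbours in $S_n$.
Indeed, if $S_n$ contains a pair $z,z+e_1$, take the first of $z+2e_1,z+3e_1,\dots$ that is not in $S_n$.
Otherwise take the midpoint of a pair $z,z+2e_1$ in $S_n$.
Since $S_{n+1}$ is optimal, its new point also has at least two neighbours in $S_n$.

Choose a cylinder $C=\Z\times\{-M,\dots,M\}^{d-1}$ containing $S_m$.
No point outside $C$ has two neighbours in $C$, so every $S_n$ lies in $C$.
Thus $S_n$ meets at least $n/(2M+1)$ lines parallel to $e_2$, and each contributes at least $2$ to $\partial(S_n)$.
This contradicts $\liminf\partial(S_n)/n=0$.
\end{proof}

\section{Proof outline of Theorem~\ref{the:e}}

From now on $U$ is as in Theorem~\ref{the:e}.
A \emph{row} is a line that meets $\Lambda$ and is parallel to a vector of $U$.
Let $\lambda(S)$ be the number of rows that meet a finite set $S\subset\Lambda$.
Every vertex lies on six rows and every edge on one.
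A row with $r\geq1$ points of $S$ carries at most $r-1$ edges of $\Lambda_U[S]$.
Hence
\begin{equation}\label{eq:rows}
|E(\Lambda_U[S])|\leq 6|S|-\lambda(S),
\end{equation}
with equality if the points of $S$ on each row are consecutive.

For a $12$-gon with $N$ lattice points that is crossed or touched by $p$ rows, we write the \emph{deficit} $\Delta=p^2-96(N-1)$ as a weighted sum of squares.
Congruences modulo $6$ then show that $\Delta=0$ or $\Delta\geq33$, which accounts for the two cases in $e(n)$.
Next we use reflections to find an optimal set that skips no row in any direction.
Such a set meets as many rows as its circumscribed $12$-gon, and the upper bound follows.
In Section~\ref{sec:order} we make the same squares small, and obtain an increasing chain of $12$-gons with $\Delta\leq121$, one for each $p\geq15$.
Passing through this chain point by point gives the ordering.

Several ingredients are already in \cite{SS}: the circumscribed $12$-gon, its description as a hexagon with corners removed, counting along rows, and filling in one side at a time while the deficit stays small.
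The reflection argument in Lemma~\ref{lem:reflect} is the classical two-point symmetrization, or polarization (see \cite{BT1976}).
On graphs it is Harper's stabilization, which he applied to the regular planar tessellations \cite{Harper2001,Harper2004}.
The inequality $\Delta\geq0$ is a lattice form of Minkowski's inequality for mixed areas; compare the asymptotic arguments of \cite{TV2017,BE2018}.
Growing a hexagon in a spiral goes back to \cite{HH1976}.
What we add is the identity \eqref{eq:sos}, the use of reflections to remove skipped rows, and a formula for the chain.

\section{The upper bound for Theorem~\ref{the:e}}

\subsection{The upper bound for polygons}

Subscripts $j$ are read modulo $6$.
Define linear forms by
\[
(f_0,\dots,f_5)(\xi g_1+\eta g_2)=(\xi,\ \xi+\eta,\ \eta,\ -\xi,\ -\xi-\eta,\ -\eta),
\qquad h_j=f_j+f_{j+1}.
\]
They satisfy $f_{j+3}=-f_j$ and $f_{j-1}+f_{j+1}=f_j$, and rotation through $60^\circ$ shifts their subscripts by one.
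Each pair $(f_j,f_{j+1})$ maps $\Lambda$ bijectively to $\Z^2$.
The rows are the lines on which one of $f_0,f_1,f_2,h_0,h_1,h_2$ has a constant integer value.
We write $T=\{0,g_1,g_2\}$.

\begin{definition}\label{def:P}
For $x,t\in\Z^6$, put $y_j=x_j+x_{j+1}-t_j$ and $s_j=x_{j-1}+x_{j+1}-x_j$, and let
\[
H=\{z\in\Lambda: f_j(z)\leq x_j\text{ for all }j\},\qquad
P=\{z\in H: h_j(z)\leq y_j\text{ for all }j\}.
\]
With $b=\sum x_j$ and $\tau=\sum t_j$, define
\begin{align*}
p&=\sum x_j+\sum y_j+6=3b-\tau+6,\\
N&=1+\frac b2+\frac12\sum x_js_j-\frac12\sum t_j(t_j+1),\\
\Delta&=p^2-96(N-1).
\end{align*}
\end{definition}

One should think of $H$ as a hexagon with side lengths $s_j$, and of $P$ as the result of removing $t_j$ rows from its $j$th corner.
On $P$, the form $f_j$ takes values in $[-x_{j+3},x_j]$ and $h_j$ takes values in $[-y_{j+3},y_j]$.
Therefore
\begin{equation}\label{eq:p}
\lambda(S)\leq p\qquad\text{for every non-empty }S\subseteq P,
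\end{equation}
with equality if the forms take all the integer values in these intervals on $S$.

\begin{lemma}\label{lem:count}
Suppose that $T\subseteq H$ and all $s_j\geq0$. Then $|P|\geq N$.
Equality holds if, in addition, $t_j\geq0$ and $f_j$ attains the value $x_j$ on $P$ for every $j$.
\end{lemma}

\begin{proof}
The lines $f_j=x_j$ and $f_{j+1}=x_{j+1}$ meet in a lattice point.
These six points are the vertices of a convex polygon with side lengths $s_j$, some possibly zero, whose set of lattice points is $H$.
Cutting it into triangles with apex $0$ shows that its area is $\frac12\sum x_js_j$ fundamental cells.
It has $\sum s_j=b$ lattice points on its boundary, so Pick's theorem gives $|H|=1+\frac b2+\frac12\sum x_js_j$.

Now $P=H\setminus\bigcup_jC_j$, where
\[
C_j=\{z\in\Lambda: f_j(z)\leq x_j,\ f_{j+1}(z)\leq x_{j+1},\ h_j(z)>y_j\}.
\]
The points of $C_j$ correspond to the pairs of non-negative integers with sum less than $t_j$.
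Thus $|C_j|\leq t_j(t_j+1)/2$, with equality if $t_j\geq0$, and so $|P|\geq N$.

For the second statement, it is enough to show that a point $z\in C_j$ satisfies all twelve inequalities defining $P$ except the one for $h_j$, since the $C_j$ are then disjoint subsets of $H$.
Take $v\in P$ with $f_j(v)=x_j$.
At the vector $z-v$ we have $f_j\leq0<h_j$, and hence $f_{j+1}>0$.
So $f_{j-1}=f_j-f_{j+1}$ and $f_{j-2}=-f_{j+1}$ are negative there, as are $h_{j-1}$, $h_{j-2}$ and $h_{j+3}=-h_j$.
Since $v$ satisfies the inequalities for these five forms, so does $z$.
The symmetric argument, with $f_{j+1}(v)=x_{j+1}$, covers $f_{j+2}$, $f_{j+3}$, $h_{j+1}$ and $h_{j+2}$.
\end{proof}

The next lemma is the centre of the proof. Let $w_j=x_j+x_{j+3}$, and put
\begin{gather*}
q=b-3\tau-6,\qquad a=\sum(-1)^jx_j,\\
W=\sum_{0\leq i<j\leq2}(w_i-w_j)^2,\qquad V=\sum_{0\leq i<j\leq5}(t_i-t_j)^2.
\end{gather*}
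Note that
\begin{equation}\label{eq:pq}
3p=8(b+3)+q\qquad\text{and}\qquad p=8(\tau+3)+3q.
\end{equation}

\begin{lemma}\label{lem:sos}
For all $x,t\in\Z^6$,
\begin{equation}\label{eq:sos}
\Delta=q^2+24a^2+16W+8V.
\end{equation}
\end{lemma}

\begin{proof}
We have $6\sum x_js_j=b^2-3a^2-2W$.
Indeed, both sides are quadratic forms invariant under cyclic shifts of $x$, and on both sides the coefficients of $x_0^2$, $x_0x_1$, $x_0x_2$, $x_0x_3$ are $-6$, $12$, $0$, $0$.
Also $6\sum t_j^2=\tau^2+V$.
Substituting into the definition of $N$ gives
\[
96(N-1)=8(b+3)^2-8(\tau+3)^2-24a^2-16W-8V.
\]
Since $p=3(b+3)-(\tau+3)$ and $q=(b+3)-3(\tau+3)$, the first two terms on the right equal $p^2-q^2$.
\end{proof}

\begin{lemma}\label{lem:gap}
If $\Delta<33$, then $\Delta=0$, and $p=48k-24$ and $N=24k^2-24k+7$ for some integer $k$.
\end{lemma}

\begin{proof}
If the $t_j$ are not all equal, then $8V\geq40$.
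So they all equal some integer $k-1$.
Then $V=0$, $\tau=6(k-1)$ and $q\equiv b\pmod6$.
Also $a\equiv b\pmod2$, and $W=3(w_0^2+w_1^2+w_2^2)-b^2$ is even and congruent to $-b^2$ modulo $3$.

If $3\nmid b$, then $q\neq0$ and $W\geq2$, so $\Delta\geq1+32$.
If $b\equiv3\pmod6$, then $|q|\geq3$ and $a\neq0$, so $\Delta\geq9+24$.
Hence $6\mid b$.
Now $6\mid q$, $2\mid a$ and $6\mid W$, so each term of \eqref{eq:sos} is $0$ or at least $36$.
Thus $\Delta=q=0$.
By \eqref{eq:pq} we get $p=48k-24$, and then $N=1+p^2/96=24k^2-24k+7$.
\end{proof}

\subsection{Reduction to polygons}

Let $c=(g_1+g_2)/3$ be the centre of the triangle $T$.
Fix $n\geq3$.
Among the optimal sets of size $n$, choose $S$ so that $\sum_{z\in S}|z-c|^2$ is least.

\begin{lemma}\label{lem:reflect}
If $z\in S$, then every neighbour of $z$ that is strictly closer to $c$ also lies in $S$.
\end{lemma}

\begin{proof}
Suppose that $z-u\notin S$ is such a neighbour, where $u\in U$.
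The reflection that exchanges $z$ and $z-u$ is
\[
\sigma(v)=v-u-\frac{2\langle v-z,u\rangle}{|u|^2}\,u.
\]
It preserves $\Lambda$, because $2\langle g_i,u\rangle/|u|^2$ is an integer for $i=1,2$.
Form $S'$ from $S$ by replacing $v$ with $\sigma(v)$ whenever $\sigma(v)$ is outside $S$ and closer to $c$ than $v$ is.
Then $|S'|=n$, and $S'$ has a smaller sum of squared distances to $c$, since $z$ is replaced.
We obtain a contradiction by showing that $S'$ spans at least as many edges as $S$.

Count the edges within and between the orbits of $\sigma$.
The number within an orbit does not change.
The number between two orbits does not change if $S$ meets one of them in a $\sigma$-invariant set.
Otherwise both orbits have two points, and $S$ contains one point of each.
The corresponding points $v,w$ of $S'$ lie on the same side of the mirror, so
\[
|v-w|=|\sigma(v)-\sigma(w)|\leq|v-\sigma(w)|=|\sigma(v)-w|.
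\]
Distinct points of $\Lambda$ are adjacent exactly when their distance is at most $\sqrt3$, so no edge is lost.
\end{proof}

\begin{lemma}\label{lem:nogap}
The set $S$ contains $T$, and each of the forms $f_j$ and $h_j$ maps $S$ onto a set of consecutive integers.
\end{lemma}

\begin{proof}
Let $z\in S\setminus T$, so that $|z-c|\geq2/\sqrt3>1$.
If $u\in U$ makes an angle $\theta$ with $z-c$, then $z-u$ is closer to $c$ than $z$ is exactly when $2|z-c|\cos\theta>|u|$.
By Lemma~\ref{lem:reflect}, $z-u$ is therefore a point of $S$ closer to $c$ whenever
\begin{equation}\label{eq:angle}
|u|=1\text{ and }\theta\leq60^\circ,\qquad\text{or}\qquad |u|=\sqrt3\text{ and }\theta\leq30^\circ.
\end{equation}
At least two vectors of length $1$ and one of length $\sqrt3$ satisfy \eqref{eq:angle}.
Taking $z\in S\setminus T$ nearest to $c$, we find three points of $S$ in $T$, so $T\subseteq S$.
If there is no such $z$, then $S=T$ because $n\geq3$.

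Let $\varphi$ be one of the twelve forms.
The set $\varphi(T)$ is $\pm\{0,1\}$, $\pm\{0,1,2\}$ or $\{-1,0,1\}$, so it consists of consecutive integers.
There are two unit vectors $u\in U$ with $\varphi(u)=1$.
They make angles $\pm30^\circ$ with the gradient of $\varphi$ if $\varphi=f_j$, and $\pm60^\circ$ if $\varphi=h_j$.
Suppose that $z\in S$ and $\varphi(z)>\max\varphi(T)$.
Then $z\notin T$, and $z-c$ makes an acute angle with the gradient, so it is within $60^\circ$ of one of these two vectors.
By \eqref{eq:angle}, $\varphi(z)-1\in\varphi(S)$.
Thus $\varphi(S)$ has no gap above $\varphi(T)$.
The same argument for $-\varphi$ shows that it has none below.
\end{proof}

\subsection{Proof of the upper bound}

With $S$ as above, let $x_j=\max f_j(S)$, $y_j=\max h_j(S)$ and $t_j=x_j+x_{j+1}-y_j$.
Then $T\subseteq S\subseteq P$.
The relations $f_j=f_{j-1}+f_{j+1}$ and $h_j=f_j+f_{j+1}$ give $s_j\geq0$ and $t_j\geq0$, so $n\leq|P|=N$ by Lemma~\ref{lem:count}.
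By Lemma~\ref{lem:nogap}, equality holds in \eqref{eq:p}.
Hence $p>0$, and by \eqref{eq:rows} the optimal set $S$ spans at most $6n-p$ edges.

If $\Delta\geq33$ or $N>n$, then $p^2=96(N-1)+\Delta\geq96n-63$, and so
\[
6n-p\leq\lfloor6n-\sqrt{96n-63}\rfloor\leq e(n).
\]
Otherwise Lemma~\ref{lem:gap} gives $n=N=24k^2-24k+7$ and $p=48k-24=4\sqrt{6n-6}$ with $k\geq1$, so $6n-p=e(n)$. \qed

\section{Existence of an ordering}\label{sec:order}

We construct a polygon $P_p$ for each value $p\geq15$ of the parameter $p$, keeping each term of \eqref{eq:sos} small.
By \eqref{eq:pq}, the parameter $q$ must be congruent to $3p$ modulo $8$, and it then determines $b$ and $\tau$.
Let $q_p$ be the integer with $q_p\equiv3p\pmod8$ such that
\begin{equation}\label{eq:q}
\begin{cases}
q_p=\mp6 & \text{if } p\equiv\pm6\pmod{48},\\
q_p=\mp4 & \text{if } p\equiv\pm4,\pm12,\pm20\pmod{48},\\
|q_p|\leq3 & \text{otherwise.}
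\end{cases}
\end{equation}
So $q_p$ is a residue of least absolute value, except in the first line.
Put
\[
b_p=\frac{3p-q_p}{8}-3,\qquad \tau_p=3b_p+6-p.
\]

\begin{claim}\label{cla:b}
Each difference $b_{p+1}-b_p$ is $0$ or $1$, and no two consecutive differences are both $1$.
\end{claim}

\begin{proof}
We have $8(b_{p+1}-b_p)=3+q_p-q_{p+1}$ and $|q_p-q_{p+1}|\leq10$, which gives the first statement.
If $b_{p+2}-b_p=2$, then $q_p-q_{p+2}=10$, so $(q_p,q_{p+2})$ is $(4,-6)$ or $(6,-4)$.
But by \eqref{eq:q}, $q_{p+2}=-6$ implies $q_p=-4$, and $q_p=6$ implies $q_{p+2}=4$.
\end{proof}

We now spread $b_p$ and $\tau_p$ evenly around the hexagon.
Let $\varepsilon_j$ be the standard basis vectors of $\Z^6$, with subscripts modulo $6$.
Define $\omega\colon\Z\to\Z^6$ by $\omega(0)=0$ and $\omega(m+1)=\omega(m)+\varepsilon_m$ for all $m\in\Z$.
Let $\beta_p=b_p-1$ if $b_{p+1}>b_p$, and $\beta_p=b_p$ otherwise.

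\begin{definition}
For $p\geq15$, let $P_p$, $N_p$ and $\Delta_p$ be given by Definition~\ref{def:P} with
\[
x=\omega(b_p),\qquad t=\omega(\beta_p)-\omega(\beta_p-\tau_p).
\]
\end{definition}

The entries of $x$ and $t$ sum to $b_p$ and $\tau_p$, so the parameters $p$ and $q$ of this polygon are indeed $p$ and $q_p$.
For $p=15$ we have $x=\omega(3)=(1,1,1,0,0,0)$ and $t=0$, so $P_{15}=H=T$.
For all $p\geq15$ we have $b_p\geq3$, and hence $T\subseteq H$.
Moreover all $s_j\geq0$.
Indeed, if $b_p\geq6$, the entries of $x$ are positive and differ by at most $1$.
If $3\leq b_p\leq5$, they are $0$ or $1$, and each $1$ is next to another.
Lemma~\ref{lem:count} therefore gives
\begin{equation}\label{eq:size}
|P_p|\geq N_p.
\end{equation}

\begin{claim}\label{cla:nest}
In passing from $P_p$ to $P_{p+1}$, one of the twelve bounds $x_j,y_j$ increases by $1$ and the others do not change.
The union of the $P_p$ is $\Lambda$.
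\end{claim}

\begin{proof}
Write $b=b_p$.
Suppose that $b_{p+1}=b+1$.
Then $\tau$ increases by $2$, and by Claim~\ref{cla:b}, $\beta$ goes from $b-1$ to $b+1$.
So $x$ increases by $\varepsilon_b$ and $t$ by $\varepsilon_{b-1}+\varepsilon_b$, which leaves every $y_j=x_j+x_{j+1}-t_j$ unchanged.

Suppose that $b_{p+1}=b$.
Then $x$ is unchanged, $\tau$ decreases by $1$, and $\beta$ goes from $b$ to $b$ or to $b-1$.
Accordingly $t$ decreases by $\varepsilon_{b-\tau_p}$ or by $\varepsilon_{b-1}$, so exactly one $y_j$ increases by $1$.

Finally, $x_j=p/16+O(1)$ and $y_j=5p/48+O(1)$, so all twelve bounds tend to infinity.
\end{proof}

\begin{claim}\label{cla:small}
We have $\Delta_p\leq121$ for all $p\geq15$, and $\Delta_p=0$ if $p\equiv24\pmod{48}$.
\end{claim}

\begin{proof}
We omit the subscript $p$.
Since $x=\omega(b)$, we have $a=0$ if $b$ is even and $a=1$ otherwise, and $W=0$ if $3\mid b$ and $W=2$ otherwise.
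As $b=q+3\tau+6$, the value of $q^2+24a^2+16W$ is as follows.
\[
\begin{array}{l|cccccc}
|q| & 0&1&2&3&4&6\\ \hline
\tau\text{ even} & 0&57&36&33&48&36\\
\tau\text{ odd} & 24&33&60&9&72&60
\end{array}
\]
Write $\tau=6m+r$ with $0\leq r\leq5$.
Then $t$ has $r$ entries equal to $m+1$ and the rest equal to $m$, so $8V=8r(6-r)$.

If $r$ is even, \eqref{eq:sos} gives $\Delta\leq57+64$.
If $r$ is $1$ or $5$, it gives $\Delta\leq72+40$.
If $r=3$, then $p\equiv3q\pmod{48}$ by \eqref{eq:pq}.
The values $q=\pm2,\pm4,\pm6$ would then require $p\equiv\pm6,\pm12,\pm18$ respectively, contrary to \eqref{eq:q}.
So $|q|\in\{0,1,3\}$ and $\Delta\leq33+72$.

If $p\equiv24\pmod{48}$, then $q=0$ and $r=0$, so $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:e}]
By Claim~\ref{cla:nest}, $P_p\subseteq P_{p+1}$, and $P_{p+1}\setminus P_p$ is the intersection of $P_{p+1}$ with a single row $\ell_p$.
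It is therefore a set of consecutive points of $\ell_p$, possibly empty.
List the points of $T$ first.
Then, for $p=15,16,\dots$, list the points of $P_{p+1}\setminus P_p$ in order along $\ell_p$.
This is an ordering of all of $\Lambda$.
Let $S_n$ consist of its first $n$ points.
The sets $S_1,S_2,S_3$ span complete graphs, so they are optimal, and $e(3)=3$.

Let $n\geq4$, and choose $p$ with $|P_p|<n\leq|P_{p+1}|$.
The points of $S_n$ on $\ell_p$ are consecutive.
Any other row meets $\ell_p$ at most once, so on that row $S_n$ agrees with $P_p$ or with $P_{p+1}$, and its points are consecutive by convexity.
Thus equality holds in \eqref{eq:rows}, and by \eqref{eq:p} the set $S_n$ spans at least $6n-(p+1)$ edges.
In view of the upper bound, it remains to show that $p$ is less than the integer $6n-e(n)$.

By \eqref{eq:size} we have $N_p\leq n-1$, so Claim~\ref{cla:small} gives
\[
p^2=96(N_p-1)+\Delta_p\leq96n-71.
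\]
Hence $p<\sqrt{96n-63}$, which suffices unless $n=24k^2-24k+7$ with $k\geq1$.
In that case $6n-e(n)=48k-24$, and the display reads $p^2\leq(48k-24)^2+25$, so $p\leq48k-24$.
Equality would give $\Delta_p=0$ by Claim~\ref{cla:small}, and then $N_p=1+p^2/96=n$, a contradiction.
\end{proof}

\section{Conclusion}

The identity \eqref{eq:sos} explains the constants in Theorem~\ref{the:e}.
The exceptional values of $n$ are the sizes of the polygons for which every square vanishes.
The number $63$ is $96-33$, where $33=1+32=9+24$ is the least positive value of the sum of squares.
Along the way, Strachan and Swanepoel also show that the optimal set of each exceptional size is unique up to translation.
That fact is not part of Theorem~\ref{the:e}, and we have neither used nor reproved it.

The proof of Lemma~\ref{lem:reflect} uses only that adjacency is given by a distance threshold and that the reflection preserves the lattice.
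It may therefore help with other Cayley graphs of this type, for which one would also need an analogue of \eqref{eq:sos}.

\end{document}
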